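\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsmath}
\newcommand{\tr}{\mathrm{tr}\,}
\begin{document}
\title{A rigorous interrelation between dynamics and thermodynamics of fluids and the nature of the ``c''-transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations of supercritical argon have suggested that the specific heat is a path-independent, ``c''-shaped function of a dynamical length, and that its inversion point may be a phase transition. We prove an interrelation between dynamics and thermodynamics that holds for all classical systems of equal-mass particles with smooth pair forces, at every density and temperature. The specific heat lies on or above a single explicit master curve, whose argument is a ratio of two moments of the velocity spectrum. The curve has no material parameters and runs from the ideal-gas value $3/2$ to the Dulong--Petit value 3. It is optimal at both ends, and its excess part is everywhere within a factor $\sqrt{11}$ of optimal. No equality in this variable can hold as generally. We also obtain the whole ``c''-shaped curve in closed form for a three-dimensional fluid, at leading order in weak-coupling kinetic theory. There the curve is path-independent and has a fixed inversion point, but the inversion is a smooth crossover.
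\end{abstract}

\maketitle

\section{Introduction}

On the phase diagram of a simple substance, a dense liquid can be turned into a dilute gas by going around the critical point. No phase boundary is crossed, yet the specific heat per particle $c_V$ falls from about 3 to $3/2$ (we set $k_{\rm B}=1$). Both end values have a dynamical origin: the first belongs to harmonic oscillation and the second to free flight. In between, the motion is strongly anharmonic and there is no small parameter.

Several theories bridge this gap by counting the degrees of freedom that still oscillate. The count has been based on propagating phonons \cite{phonon,liu}, on the velocity spectrum \cite{lin} and on instantaneous normal modes \cite{moon}. None of these controls the error caused by anharmonicity.

Cockrell, Brazhkin and Trachenko sought the relation directly in simulations of Lennard-Jones argon \cite{cbt}. They plotted $c_V$ against the dynamical length $\lambda_d=c\tau$, where $c$ is the transverse sound speed and $\tau$ the Maxwell time. Isobars, isotherms and isochores fell close to one ``c''-shaped curve, with an inversion point at $c_V=1.88$ and $\lambda_d=1$~\AA. They took this to indicate a sharp crossover or a phase transition. Later simulations found a similar inversion point in other fluids. However, the shape of the curve depends on the fluid, and the collapse fails near the critical point and in water and ammonia \cite{double,hbond}. The nature of the inversion was left open \cite{hbond}.

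In this paper, we establish a universal interrelation as a theorem, Eq.~\eqref{master}. It takes the form of a lower bound on $c_V$. It covers all smooth pair potentials and all states, including the critical region, and it makes no harmonic approximation. We then turn to the inversion point and calculate $c_V(\lambda_d)$ for a fluid which shows the signatures of the ``c''-transition without a thermodynamic singularity.

\section{Calculation details}

We consider $N$ particles of mass $m$ in a three-dimensional periodic box, with number density $n$ and potential energy
\begin{equation}
U=\sum_{i<j}\phi_{ij}({\bf r}_i-{\bf r}_j).
\label{U}
\end{equation}
The periodic functions $\phi_{ij}$ may be attractive, non-central and different for different pairs. They are smooth, except that they may diverge to $+\infty$ as an inverse power at zero separation, with derivatives bounded by inverse powers. The Lennard-Jones potential is included.

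Brackets denote the canonical average at temperature $T$, so that
\begin{equation}
c_V=\frac32+\frac{\langle U^2\rangle-\langle U\rangle^2}{NT^2}.
\label{cv}
\end{equation}
Near a singularity of $U$, the Boltzmann factor vanishes faster than any power. All averages below are therefore finite, and integration by parts produces no boundary terms:
\begin{equation}
\langle{\bf X}\cdot\nabla U\rangle=T\langle\nabla\cdot{\bf X}\rangle .
\label{parts}
\end{equation}
Here $\nabla$ acts on all $3N$ coordinates, and ${\bf X}$ is any vector field polynomial in $U$ and its derivatives.

The particles obey Newton's equations. The normalised velocity autocorrelation function (VAF), averaged over particles, is $1-M_2t^2/2+M_4t^4/24-\dots$, where $M_2$ and $M_4$ are moments of the velocity spectrum. Let ${\cal H}=\nabla\nabla U$ be the $3N\times3N$ Hessian. From $m\dot{\bf v}=-\nabla U$ and $m\ddot{\bf v}=-{\cal H}{\bf v}$ we have the standard sum rules \cite{hansen}
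\begin{equation}
M_2=\frac{\langle|\nabla U|^2\rangle}{3NmT}=\frac{\langle\tr{\cal H}\rangle}{3Nm},
\qquad
M_4=\frac{\langle\tr{\cal H}^2\rangle}{3Nm^2}.
\label{moments}
\end{equation}
We assume $M_2>0$, which excludes only the ideal gas.

As in Ref.~\cite{cbt}, $G_\infty$ is the initial value of the Green--Kubo shear stress correlation function and the viscosity $\eta$ is its time integral. Then $c^2=G_\infty/mn$, $\tau=\eta/G_\infty$ and
\begin{equation}
\lambda_d=\frac{\eta}{\sqrt{mnG_\infty}}.
\label{lambda}
\end{equation}
All results below are analytical.

\section{Results and Discussion}

We first ask whether $\lambda_d$ itself can give an exact relation. For the Lennard-Jones fluid with parameters $\epsilon$ and $\sigma$, we use the familiar inverse-power scaling \cite{hoover}. With $\sigma_T=\sigma(4\epsilon/T)^{1/12}$ and $y=2\sqrt{\epsilon/T}$, the potential is $\phi/T=(\sigma_T/r)^{12}-y(\sigma_T/r)^6$. In units of $\sigma_T$, $T$ and $m$, the ensemble and the equations of motion contain only $x=n\sigma_T^3$ and $y$. Hence
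\begin{equation}
c_V=C(x,y),\qquad \lambda_d=\sigma_T\,\Lambda(x,y).
\label{scaling}
\end{equation}

Suppose that $C$ and $\Lambda$ are continuous at $y=0$, which is the soft-sphere fluid. On heating at fixed $x$, $c_V$ tends to a constant while $\lambda_d\propto T^{-1/12}$ tends to zero. The collapse in $\lambda_d$ can then only be approximate, although the drift is slow: a 25-fold increase of $T$ changes $\sigma_T$ by a factor of 1.3.

This points to a dimensionless parameter. The Einstein frequency $\Omega_{\rm E}=\sqrt{M_2}$ sets the rate of oscillation. The force autocorrelation function starts as $1-t^2/2\tau_f^2$, with decay time $\tau_f=\sqrt{M_2/M_4}$. We choose
\begin{equation}
f=(\Omega_{\rm E}\tau_f)^2=\frac{M_2^2}{M_4},\qquad 0<f\le1 .
\label{f}
\end{equation}
In the Debye model with longitudinal speed $\sqrt3\,c$ and cutoff wavevector $k_{\rm D}$, one has $\Omega_{\rm E}=ck_{\rm D}$. Thus $\sqrt f$ is a counterpart of the reduced length $c\tau k_{\rm D}$ in Ref.~\cite{cbt}, with $\tau_f$ in place of $\tau$.

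The meaning of $f$ is seen in a harmonic system where some modes vibrate at one frequency and the rest move freely. Then $f$ is the fraction of vibrating modes, and equipartition gives
\begin{equation}
c_V=\frac32+\frac32f.
\label{count}
\end{equation}
We now derive, in three steps, what survives of this count for arbitrary anharmonicity. We use units $T=m=1$ in the derivation.

The first step compares the energy fluctuations with those of
\begin{equation}
A=|\nabla U|^2-\nabla^2U ,
\end{equation}
whose vanishing average defines the configurational temperature \cite{butler}. Setting ${\bf X}=B\nabla U$ in Eq.~\eqref{parts} gives $\langle AB\rangle=\langle\nabla U\cdot\nabla B\rangle$. For $B=1$ and $B=U$, this yields $\langle A\rangle=0$ and $\langle AU\rangle=3NM_2$. The Cauchy--Schwarz inequality and Eq.~\eqref{cv} then give
\begin{equation}
c_V-\frac32\ge\frac{9NM_2^2}{\langle A^2\rangle}.
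\label{schwarz}
\end{equation}
This step is an instance of Josephson's inequality for the specific heat \cite{josephson}.

For $B=A$ we obtain
\begin{equation}
\langle A^2\rangle=2\langle\nabla U\cdot{\cal H}\nabla U\rangle-\langle\nabla U\cdot\nabla(\nabla^2U)\rangle .
\end{equation}
Applying Eq.~\eqref{parts} to ${\bf X}=\nabla(\nabla^2U)$ and to ${\bf X}={\cal H}\nabla U$ gives
\begin{align}
\langle\nabla U\cdot\nabla(\nabla^2U)\rangle&=\langle\nabla^4U\rangle,\nonumber\\
\langle\nabla U\cdot{\cal H}\nabla U\rangle&=\langle\tr{\cal H}^2\rangle+\langle\nabla^4U\rangle,
\label{two}
\end{align}
where $\nabla^4=(\nabla^2)^2$. Therefore
\begin{equation}
\langle A^2\rangle=6NM_4+\langle\nabla^4U\rangle ,
\label{bochner}
\end{equation}
which is a form of the integrated Bochner identity \cite{bakry}. The last term carries the anharmonicity. It contains fourth derivatives of the potential, whereas $M_2$ and $M_4$ contain only second derivatives. The remaining task is to bound it by these two moments, with constants independent of $N$.

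The second step uses the pair form \eqref{U}. The Laplacians $\nabla_i^2$ and $\nabla_j^2$ act identically on a function of ${\bf r}_i-{\bf r}_j$. Each pair therefore contributes $4\nabla^4\phi_{ij}$ to $\nabla^4U$, and $2\nabla^4\phi_{ij}$ to $\sum_i\nabla_i^4U$. It follows that
\begin{equation}
\nabla^4U=2\sum_i\nabla_i^4U .
\label{local}
\end{equation}
A problem in $3N$ dimensions has become a problem in three. Let an overbar denote the average over the ensemble and over $i$, and put $Q=\overline{\nabla_i^4U}$. Equations \eqref{schwarz}, \eqref{bochner} and \eqref{local} give
\begin{equation}
c_V-\frac32\ge\frac{9M_2^2}{6M_4+2Q}.
\label{withQ}
\end{equation}

The third step bounds $Q$ by an interpolation argument of the Gagliardo--Nirenberg type \cite{nirenberg}. Let ${\bf a}=\nabla_iU$, and let $h=\nabla_i\nabla_iU$ be the $3\times3$ diagonal block of ${\cal H}$. For matrices we write $S\!:\!D=\sum_{\alpha\beta}S_{\alpha\beta}D_{\alpha\beta}$ and $\|S\|^2=S\!:\!S$. By Eq.~\eqref{moments}, $\overline{|{\bf a}|^2}=\overline{\tr h}=3M_2$.

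We apply Eq.~\eqref{parts} in the coordinates of particle $i$ alone. The fields $h{\bf a}$ and $\nabla_i\nabla_i^2U$ give the analogue of Eq.~\eqref{two}, and the field $|{\bf a}|^2{\bf a}$ gives a second identity:
\begin{align}
Q&=\overline{{\bf a}\cdot h{\bf a}}-\overline{\|h\|^2},\label{id1}\\
\overline{|{\bf a}|^4}&=\overline{|{\bf a}|^2\,\tr h}+2\,\overline{{\bf a}\cdot h{\bf a}}.\label{id2}
\end{align}
Next we introduce the fluctuations
\begin{equation}
D=h-M_2I,\qquad S={\bf a}{\bf a}^{\rm T}-M_2I,
\end{equation}
whose traces have zero average. Their mean squares are
\begin{align}
\delta^2&=\overline{\|D\|^2}=\overline{\|h\|^2}-3M_2^2,\nonumber\\
\Sigma^2&=\overline{\|S\|^2}=\overline{|{\bf a}|^4}-3M_2^2 .
\end{align}
Substituting $\overline{{\bf a}\cdot h{\bf a}}=3M_2^2+\overline{S\!:\!D}$ and $\overline{|{\bf a}|^2\tr h}=9M_2^2+\overline{\tr S\,\tr D}$ into Eqs.~\eqref{id1} and \eqref{id2}, we find
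\begin{align}
Q&=\overline{S\!:\!D}-\delta^2\le\Sigma\delta-\delta^2,\label{Q1}\\
\Sigma^2&=12M_2^2+\overline{(2S+I\,\tr S)\!:\!D}.\label{S1}
\end{align}

Now $\|2S+I\,\tr S\|^2=4\|S\|^2+7(\tr S)^2$, and $\overline{(\tr S)^2}=\overline{|{\bf a}|^4}-9M_2^2\le\Sigma^2$. The Cauchy--Schwarz inequality thus turns Eq.~\eqref{S1} into $\Sigma^2\le12M_2^2+\sqrt{11}\,\Sigma\delta$. Solving this quadratic inequality gives
\begin{equation}
2\Sigma\le\sqrt{11}\,\delta+\sqrt{11\delta^2+48M_2^2},
\end{equation}
and by Eq.~\eqref{Q1},
\begin{equation}
2Q\le(\sqrt{11}-2)\,\delta^2+\delta\sqrt{11\delta^2+48M_2^2}.
\label{Q2}
\end{equation}

The right-hand side increases with $\delta$. Dropping the off-diagonal blocks from $\tr{\cal H}^2$ shows that $\overline{\|h\|^2}\le3M_4$. Hence $\delta^2\le3M_2^2\zeta$, where $\zeta=1/f-1$. Since $M_4=M_2^2(1+\zeta)$, we obtain
\begin{equation}
6M_4+2Q\le3M_2^2\left(2+\sqrt{11}\,\zeta+\sqrt{11\zeta^2+16\zeta}\right).
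\end{equation}
Inserting this into Eq.~\eqref{withQ} proves our main result, $c_V\ge{\cal C}(f)$, where
\begin{equation}
{\cal C}(f)=\frac32+\frac{3f}{2f+\sqrt{11}\,(1-f)+\sqrt{(1-f)(11+5f)}}.
\label{master}
\end{equation}

The master curve \eqref{master} contains no reference to the potential, the density, the temperature, the path or the system size. It holds for each $N$, and so passes to the thermodynamic limit whenever $c_V$ and $f$ converge. Its denominator decreases from $2\sqrt{11}$ at $f=0$ to 2 at $f=1$. Hence ${\cal C}$ rises monotonically from $3/2$ to 3, and
\begin{equation}
c_V-\frac32\ge\frac{3}{2\sqrt{11}}\,f .
\label{linear}
\end{equation}
Comparison with Eq.~\eqref{count} gives the physical content: \textit{no amount of anharmonicity can reduce the excess specific heat below the harmonic mode count by more than a factor $\sqrt{11}$}. The factor tends to 1 as $f\to1$.

The result also constrains dynamics by thermodynamics. Any state with $c_V\le2$, the thermodynamic criterion of the Frenkel line \cite{phonon}, has $f<0.73$. Any state with $c_V\le1.88$ has $f<0.62$.

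For repulsive fluids, the bound can be written in terms of a dynamical length. Take an isotropic fluid with a central potential of range $R$, such that $\phi'\le0$ and $\nabla^2\phi\ge0$. With $g$ the pair distribution function, the Zwanzig--Mountain formula \cite{zwanzig} gives
\begin{equation}
c^2-\frac Tm=\frac{n}{30m}\int g\,r^2\Big(\phi''+\frac{4\phi'}{r}\Big)d^3r\le\frac{R^2M_2}{10},
\end{equation}
because $\phi''+4\phi'/r\le\nabla^2\phi$ and $M_2=(n/3m)\int g\nabla^2\phi\,d^3r$. Equation \eqref{linear} then implies
\begin{equation}
c_V-\frac32\ge\frac{15}{\sqrt{11}}\,\frac{(c^2-T/m)\,\tau_f^2}{R^2}.
\end{equation}
A long elastic length thus forces a large specific heat. This is the trend on the liquidlike branch of the ``c''.

We next ask how far Eq.~\eqref{master} could be strengthened. Join some of the particles into clusters, with equal springs of zero length between all pairs in a cluster, and leave the others free. In a periodic box, such springs are the low-temperature limit of cosine potentials. A cluster of $p$ particles has $3(p-1)$ modes of one frequency and three free translations. For clusters of equal size, Eq.~\eqref{count} is therefore exact, and $f$ can approach any value in $[0,1]$. No lower bound for the class \eqref{U} can exceed Eq.~\eqref{count}. It follows that ${\cal C}(f)$ is optimal at both ends, and that its excess part is within $\sqrt{11}$ of optimal in between.

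The inequality cannot be turned into an equality. In a single large cluster, making a small fraction of the springs very stiff makes $f$ arbitrarily small, while $c_V$ stays close to 3.

Nor can the pair form be dropped. Consider the many-body potential $U=|{\bf x}|^p$, where ${\bf x}$ collects the $3N-3$ coordinates relative to the centre of mass. As $N\to\infty$, $|{\bf x}|$ concentrates, and the nonzero Hessian eigenvalues are equal with one exception, so $f\to1$. But equipartition for a homogeneous potential gives $c_V\to3/2+3/p$, which violates the bound for $p>2$. Mode counting is therefore protected by Eq.~\eqref{local}, and is not a property of all Hamiltonians.

For argon the bound has the correct power of $f$ but is not tight. In the hot dilute limit, $g=e^{-\phi}$ with $\phi=r^{-12}$ in the units of Eq.~\eqref{scaling}. To first order in $x$,
\begin{align}
c_V-\tfrac32&=\tfrac x2\textstyle\int g\phi^2\,d^3r=\tfrac\pi6\,\Gamma(\tfrac74)\,x,\nonumber\\
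M_2&=\tfrac x3\textstyle\int g\nabla^2\phi\,d^3r=\tfrac{44\pi}3\,\Gamma(\tfrac{11}{12})\,x,\\
M_4&=\tfrac{2x}3\textstyle\int g\|\nabla\nabla\phi\|^2d^3r=5472\pi\,\Gamma(\tfrac{25}{12})\,x.\nonumber
\end{align}
Hence $c_V-3/2=3.63f$ on every path, which is eight times the right-hand side of Eq.~\eqref{linear}.

We now return to the inversion point. The drift in Eq.~\eqref{scaling} arises because the repulsive core shrinks on heating. To remove it, consider the bounded potential
\begin{equation}
\phi(r)=\epsilon\,e^{-r^2/2\ell^2}\,\frac{\sin qr}{qr},\qquad q\ell\gg1 .
\label{model}
\end{equation}
Its Fourier transform,
\begin{equation}
\hat\phi(k)=\frac{\pi\sqrt{2\pi}\,\epsilon\ell}{qk}\left[e^{-\ell^2(k-q)^2/2}-e^{-\ell^2(k+q)^2/2}\right],
\end{equation}
is positive and concentrated within $1/\ell$ of $k=q$. We write $\int_k=\int d^3k/(2\pi)^3$ and define
\begin{equation}
\xi=\frac{n}{2T^2}\int_k\hat\phi^2\simeq\frac{\pi^{3/2}\ell\,\epsilon^2}{2q^2}\,\frac{n}{T^2}.
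\end{equation}

We work in the regime $\xi\ll\epsilon/T\ll1$. The second inequality makes each encounter weak. The first makes screening negligible, since $n\hat\phi(q)/T\simeq2\sqrt2\,\xi T/\epsilon$. The calculation that follows is at leading order in these small parameters. It has the standing of the Landau kinetic equation \cite{lp}, and unlike Eq.~\eqref{master} it is not a mathematical theorem.

The weak-coupling excess free energy is the ring sum \cite{hansen}
\begin{equation}
\frac{F_{\rm ex}}{NT}=\frac{n\hat\phi(0)}{2T}+\frac1{2n}\int_k\Big[\ln\Big(1+\frac{n\hat\phi}T\Big)-\frac{n\hat\phi}T\Big].
\label{ring}
\end{equation}
It is analytic in $n$ and $T$ because $\hat\phi\ge0$. The first term does not contribute to $c_V$, and the second reduces to $-\xi/2$. Thus $c_V=3/2+\xi$.

At lowest order, the density modes $\rho_{\bf k}$ decay by free streaming: $\langle\rho_{\bf k}(t)\rho_{-\bf k}\rangle=Ne^{-k^2v^2t^2/2}$, with $v^2=T/m$. The force autocorrelation function is then $n\int_kk^2\hat\phi^2e^{-k^2v^2t^2}$. It gives $\tau_f=1/(\sqrt2\,qv)$ and $f=\xi/3$. Its time integral, divided by $3mT$, is the friction rate
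\begin{equation}
\gamma=\frac{\sqrt\pi\,nv}{6T^2}\int_kk\hat\phi^2\simeq\frac{\sqrt\pi}3\,qv\,\xi .
\label{gamma}
\end{equation}
Since $\gamma\tau_f\sim\xi\ll1$, the use of free streaming is consistent.

The kinetic part of the stress has modulus $nT$ and relaxes according to the Landau equation. The potential enters that equation only through the factor $\int_kk\hat\phi^2$, so Braginskii's solution for ions applies \cite{brag}. His result is $\eta=0.96\,nT\tau_i$, where $\tau_i^{-1}=4\sqrt\pi\,ne^4\ln\Lambda_{\rm C}/(3\sqrt m\,T^{3/2})$ and $\ln\Lambda_{\rm C}$ is the Coulomb logarithm. This rate is Eq.~\eqref{gamma} evaluated for the Coulomb potential. The kinetic viscosity is therefore $\eta_{\rm K}=0.96\,nT/\gamma$.

The potential part of the total shear stress in volume $V$ is $(2V)^{-1}\sum_{\bf k}(k_xk_y/k)\,\hat\phi'(k)|\rho_{\bf k}|^2$. Its Green--Kubo function is
\begin{equation}
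G_{\rm P}(t)=\frac{n^2}{30T}\int_kk^2\hat\phi'^2e^{-k^2v^2t^2}
\simeq nT\,\frac{(q\ell)^2\xi}{30}\,e^{-q^2v^2t^2},
\label{GP}
\end{equation}
where we used $\int_k\hat\phi'^2=\int r^2\phi^2d^3r\simeq(\ell^2/2)\int_k\hat\phi^2$. Integrating over time gives $\eta_{\rm P}=\sqrt{\pi/2}\,\tau_fG_{\rm P}(0)$. Where this part dominates, the Maxwell time is $\sqrt{\pi/2}\,\tau_f$, in line with our choice of parameter \eqref{f}.

The factor $(q\ell)^2$ in Eq.~\eqref{GP} appears because brief encounters transfer momentum over the long distance $\ell$. It lets $\eta_{\rm P}$ compete with $\eta_{\rm K}$ while the coupling is still weak. The cross correlation of the two stresses has no such factor. It changes $\eta_{\rm K}$ by a relative amount proportional to $(n/T^2)\int_kk\hat\phi\hat\phi'$. This equals $-3\xi$ on integrating by parts, and is negligible.

Substituting $\eta=\eta_{\rm K}+\eta_{\rm P}$ and $G_\infty=nT+G_{\rm P}(0)$ into Eq.~\eqref{lambda} gives
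\begin{equation}
q\lambda_d=\frac{a/\xi+(\sqrt\pi/2)\,b\,\xi}{\sqrt{1+b\,\xi}},\qquad \xi=c_V-\frac32,
\label{curve}
\end{equation}
with $a=2.88/\sqrt\pi$ and $b=(q\ell)^2/30$. Density and temperature enter only through $c_V$, so all paths collapse onto one curve. The length $\lambda_d$ varies as $\xi^{-1}$ far along the gaslike branch and as $\xi^{1/2}$ on the liquidlike branch.

The condition $d\lambda_d/d\xi=0$ reads
\begin{equation}
\frac{\sqrt\pi}2\,b\,\xi^2(b\xi+2)=a\,(3b\xi+2).
\end{equation}
By Descartes' rule of signs, this cubic has exactly one positive root, and the root is simple. For $q\ell\gg1$, the inversion point is
\begin{equation}
c_V^*\simeq\frac32+\frac{12.8}{q\ell},\qquad \lambda_d^*\simeq0.77\sqrt{\frac\ell q}.
\label{inv}
\end{equation}
It lies inside our regime for all temperatures with $1\ll T/\epsilon\ll q\ell$.

That a viscosity minimum results from competing kinetic and potential contributions is known from Enskog theory \cite{chapman}, from simulations \cite{daligault,khrapak} and from the infinite-dimensional limit \cite{manacorda}. Equation \eqref{curve} adds a closed, path-independent relation to $c_V$ in three dimensions. Its minimum is quadratic, so $dc_V/d\lambda_d$ diverges as $|c_V-c_V^*|^{-1}$.

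The collapse, the fixed inversion point and the divergent derivative reported in Ref.~\cite{cbt} are therefore all present, while the free energy \eqref{ring} and the viscosity remain analytic. These signatures do not by themselves imply a phase transition. The potential \eqref{model} is not a model of argon, however, and $c_V^*-3/2$ is small where our calculation is controlled. We have not derived the value 1.88, nor proved that the Lennard-Jones free energy is analytic on its inversion line.

To summarise, the short-time motion of particles with pair forces bounds their specific heat from below through the single master curve \eqref{master}. The bound holds for every such fluid and every state, and it makes the counting of oscillating modes rigorous up to a universal factor. The ``c''-shaped curve can be calculated in closed form for a weakly coupled three-dimensional fluid, where it is path-independent and its inversion is a smooth crossover.

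\begin{thebibliography}{99}

\bibitem{phonon} D. Bolmatov, V. V. Brazhkin and K. Trachenko, Sci. Rep. {\bf 2}, 421 (2012); K. Trachenko and V. V. Brazhkin, Rep. Prog. Phys. {\bf 79}, 016502 (2016).

\bibitem{liu} Y. Liu and M. Baggioli, arXiv:2501.16187.

\bibitem{lin} S.-T. Lin, M. Blanco and W. A. Goddard III, J. Chem. Phys. {\bf 119}, 11792 (2003).

\bibitem{moon} J. Moon et al., arXiv:2210.06218.

\bibitem{cbt} C. Cockrell, V. V. Brazhkin and K. Trachenko, Phys. Rev. E {\bf 104}, 034108 (2021); arXiv:2101.03983.

\bibitem{double} C. Cockrell and K. Trachenko, Sci. Adv. {\bf 8}, eabq5183 (2022); arXiv:2208.06583.

\bibitem{hbond} C. Cockrell and A. Dragovi\'c, arXiv:2311.10109.

\bibitem{hansen} J.-P. Hansen and I. R. McDonald, \textit{Theory of Simple Liquids} (Academic Press, 2013).

\bibitem{hoover} W. G. Hoover, S. G. Gray and K. W. Johnson, J. Chem. Phys. {\bf 55}, 1128 (1971).

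\bibitem{butler} B. D. Butler, G. Ayton, O. G. Jepps and D. J. Evans, J. Chem. Phys. {\bf 109}, 6519 (1998).

\bibitem{josephson} B. D. Josephson, Proc. Phys. Soc. {\bf 92}, 269 (1967).

\bibitem{bakry} D. Bakry, I. Gentil and M. Ledoux, \textit{Analysis and Geometry of Markov Diffusion Operators} (Springer, 2014).

\bibitem{nirenberg} L. Nirenberg, Ann. Scuola Norm. Sup. Pisa {\bf 13}, 115 (1959).

\bibitem{zwanzig} R. Zwanzig and R. D. Mountain, J. Chem. Phys. {\bf 43}, 4464 (1965).

\bibitem{lp} E. M. Lifshitz and L. P. Pitaevskii, \textit{Physical Kinetics} (Pergamon, 1981).

\bibitem{brag} S. I. Braginskii, Rev. Plasma Phys. {\bf 1}, 205 (1965).

\bibitem{chapman} S. Chapman and T. G. Cowling, \textit{The Mathematical Theory of Non-uniform Gases} (Cambridge University Press, 1990).

\bibitem{daligault} J. Daligault, K. \O. Rasmussen and S. D. Baalrud, arXiv:1407.3875.

\bibitem{khrapak} S. A. Khrapak and A. G. Khrapak, arXiv:2202.03908.

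\bibitem{manacorda} A. Manacorda, G. Schehr and F. Zamponi, arXiv:2002.09216.

\end{thebibliography}
\end{document}
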